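\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cd}{\mathcal D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{Classification of 8-- and 10--dimensional\\ real Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

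\begin{abstract}
We classify the real Drinfeld doubles of dimensions 8 and 10 up to isomorphisms preserving the ad--invariant form. No list of Manin triples is assumed. We reduce the structure 3--form to a normal form and then decide whether it admits a Manin triple. In dimension 8 we obtain 22 classes and determine all Lagrangian subalgebras, hence all decompositions into Manin triples, of each of them. In dimension 10 we classify the non--nilpotent doubles and give a criterion that selects the doubles from the known list of nilpotent metric Lie algebras.
\end{abstract}

\section{Introduction}
The Poisson--Lie T--duality of Klim\v c\'{\i}k and \v Severa \cite{KS} relates sigma models built from Manin triples in one Drinfeld double. One would therefore like to know which doubles exist and how they decompose. In dimension 6 this was settled by \v Snobl and Hlavat\'y \cite{SH}, who sorted the Manin triples of \cite{Go,HS} into 22 classes of doubles.

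Four--dimensional target groups require doubles of dimension 8. As a step towards their classification, Hlavat\'y, Novotn\'y and Petr listed 188 Manin triples of a special ``standard'' form \cite{HNP1} and sorted a part of them into doubles \cite{HNP2}. To our knowledge no complete list of doubles has been obtained in any dimension above 6.

More is known about Lie algebras with an invariant form. The real nilpotent ones are classified up to dimension 10 \cite{Ka}, and the non--solvable ones are treated up to dimension 13 in \cite{BE}. The solvable ones are classified up to dimension 8 over $\C$ \cite{DU} and up to dimension 7 over more general fields \cite{BR}. These results do not cover the real solvable algebras needed here, and the existence of a Manin triple is a separate problem.

The aim of this paper is to classify the doubles of dimensions 8 and 10. We reverse the order of \cite{SH}: the algebras are found first and their Manin triples afterwards. In dimension 6 a similar point of view appears in the study of flux orbits \cite{DFMR,FMS}.

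Section \ref{s2} contains the definitions. The three classification theorems are stated in Section \ref{s3} and proved in Sections \ref{s4} and \ref{s5}. The proofs use neither computer calculations nor the classifications just quoted.

\section{Manin triples, 3--forms, double extensions}\label{s2}
A {\it metric Lie algebra} is a real Lie algebra $\cd$ with a nondegenerate symmetric ad--invariant form $\ip{.,.}$. Throughout, isomorphisms are isometric, derivations are skew, and the sum $\oplus$ of metric Lie algebras is orthogonal. The signature $(n,n)$ is called {\it neutral}, and a subspace $L=L^\perp$ is called {\it Lagrangian}. A {\it Manin triple} in $\cd$ is a pair of transversal Lagrangian subalgebras. If one exists, $\cd$ is a {\it (Drinfeld) double}. Two subspaces {\it meet} if their intersection is nonzero.

We identify $\cd$ with $\cd^*$ and write exterior products by juxtaposition. A bivector $A$ is also a skew operator, $\ip{Ax,y}=A(x,y)$. The Lie product is encoded in the 3--form
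\[ F(x,y,z)=\ip{[x,y],z}. \]
The derivations are the skew operators annihilating $F$, the centre is $[\cd,\cd]^\perp$, and a Lagrangian $L$ is a subalgebra if and only if $F|_L=0$.

Let $A$ be a derivation of a metric Lie algebra $V$. The {\it double extension} $\cd(V,A)$ \cite{MR,FS} is obtained by adding null vectors $t,z\perp V$ with $\ip{t,z}=1$ and putting
\begin{equation}\label{e1} F=F_V+zA. \end{equation}
Every null central vector $z\neq0$ of a metric Lie algebra gives such a presentation, with $V\cong z^\perp/\R z$. Here $V$ is abelian exactly when $z$ divides $F$. Changing $t$ adds an arbitrary inner derivation to $A$. Hence the pair $(\cd,\R z)$ is classified by $V$ and by $A$ modulo inner derivations, automorphisms of $V$ and nonzero factors. We call this relation {\it equivalence} of derivations. The Lagrangian subspaces of $\cd(V,A)$ are
\begin{align*}
L(P)&=P+\R z,\\
L(P,v)&=\R\big(t+v-\tfrac12\ip{v,v}z\big)+\{p-\ip{p,v}z:\ p\in P\},
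\end{align*}
where $P\subset V$ is Lagrangian and $v\in V$.

For commuting derivations $A_1,A_2$ and a central $w\in V$ we write $\cd(V;A_1,A_2,w)$ for the twofold extension (cf.\ \cite{KO}) by $t_1,z_1,t_2,z_2$ with
\begin{equation}\label{e2} F=F_V+z_1A_1+z_2A_2+z_1z_2w. \end{equation}
A change of the basis $t_1,t_2$ acts linearly on $A_1,A_2$ and multiplies $w$ by its determinant. Put $Z_0=\spn\{z_1,z_2\}$. The {\it reduction} of a Lagrangian $L$ is the image of $L\cap Z_0^\perp$ in $V=Z_0^\perp/Z_0$. It is again Lagrangian.

We use the following algebras, $K$ being the Killing form.
\begin{itemize}
\item $\R^{p,q}$ is abelian of signature $(p,q)$. A summand $\R^k$ has the signature that makes the whole algebra neutral.
\item $\fs_b$ is a simple algebra $\fs$ with the form $bK$, $b\neq0$. The algebra $sl(2,\C)_\beta$ has the form ${\rm Re}(\beta K)$, $\beta\in\C\setminus\{0\}$, with $K$ the complex Killing form.
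\item $T_c(\fs)=\fs\ltimes\fs^*$ carries the natural pairing plus $cK$ on $\fs$, $c\in\R$. For an orthogonal $\fs$--module $W$, the algebra $T_c(\fs,W)$ is the orthogonal sum of the spaces $T_c(\fs)$ and $W$, with the additional components $F(x,w,w')=\ip{xw,w'}$ for $x\in\fs$.
\item $\fd_4$ and $\fd_4^{\C}$ are the semiabelian doubles $\mathfrak g\ltimes\mathfrak g^*$ of the affine algebras of the real and of the complex line. Their real dimensions are 4 and 8.
\item Let $U$, $U^*$ be isotropic spaces with dual bases $u_i,u_i^*$. Then $\fn_6=U+U^*$ has $\dim U=3$ and $F=u_1u_2u_3$, while $\fn_5^\pm=U+\R w+U^*$ has $\dim U=2$, $w\perp U+U^*$, $\ip{w,w}=\pm1$ and $F=u_1u_2w$. A matrix $B\in sl(U)$ acts as a derivation, by $-B^T$ on $U^*$ and by zero on $w$.
\end{itemize}

Finally, we identify $\R^{3,3}=\Lambda^2\R^4$ and $so(3,3)=sl(4,\R)$. The Lagrangians of $\Lambda^2\R^4$ are $s\wedge\R^4$ and $\Lambda^2\Pi$, where $\R s$ is a line and $\Pi$ a hyperplane in $\R^4$. Such a Lagrangian is invariant under a matrix if and only if $\R s$, respectively $\Pi$, is. Two Lagrangians are transversal if and only if they are of different kinds and $s\notin\Pi$.

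\section{Method and results of the classification}\label{s3}
We divide the algebras according to the following invariants:
\begin{itemize}
\item the Levi factor and the sum $S$ of all simple ideals;
\item for solvable $\cd$, the codimension $r$ of the nilradical $N$;
\item for solvable $\cd$, the nilpotent metric Lie algebra $N/N^\perp$.
\end{itemize}
What remains in each subset is a problem of linear algebra. The values of the invariants in dimension 8 are shown in Table \ref{tab}.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|l|}\hline
Levi factor & $r$ & $N/N^\perp$ & Classes\\ \hline\hline
$S\neq0$ & & & 1--6\\ \hline
not an ideal & & & 7, 8\\ \hline
0 & 2 & $\R^{2,2}$ & 9, 10\\ \cline{2-4}
 & 1 & $\fn_5^\pm\oplus\R$ & 11\\
 & 1 & $\fn_6$ & 12--14\\
 & 1 & $\R^{3,3}$ & 16--21, matrix not nilpotent\\ \cline{2-4}
 & 0 & $\cd$ & 15; 16--22, matrix nilpotent\\ \hline
\end{tabular}
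\caption{Invariants of the 8--dimensional doubles}\label{tab}
\end{table}

Let $J_k(a)$ be the upper triangular Jordan block and $\Gamma(a)=\left(\begin{smallmatrix}a&-1\\1&a\end{smallmatrix}\right)$. For a $4\times4$ matrix $A$ let $A^+=A$, and let $A^-$ be its conjugate by $\diag(1,1,1,-1)$.

\begin{theorem}\label{t8}
The 8--dimensional real Drinfeld doubles are, up to isomorphism, the members of the following 22 classes. Different classes, signs and parameter values give non--isomorphic doubles, except for the identifications stated in classes 16 and 18.
\begin{enumerate}\itemsep0pt
\item $su(2,1)_b$,
\item $sl(2,\C)_\beta\oplus\R^2$, ${\rm Im}\,\beta\geq0$,
\item $sl(2,\R)_b\oplus sl(2,\R)_c\oplus\R^2$, $b\geq c$,
\item $sl(2,\R)_b\oplus\R^5$,
\item $sl(2,\R)_b\oplus\fd_4\oplus\R$,
\item $sl(2,\R)_b\oplus\fn_5^{\epsilon}$, $\epsilon=-{\rm sgn}\,b$,
\item $T_c(sl(2,\R))\oplus\R^2$, $c\in\R$,
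\item $T_0(su(2))\oplus\R^2$,
\item $\fd_4\oplus\fd_4$,
\item $\fd_4^{\C}$,
\item $\cd(\fn_5^\pm\oplus\R,\ \diag(1,-1))$,
\item $\cd(\fn_6,\ \diag(1,a,-1-a))$, $0\leq a\leq1$,
\item $\cd(\fn_6,\ J_2(1)\oplus(-2))$,
\item $\cd(\fn_6,\ \Gamma(a)\oplus(-2a))$, $a\geq0$,
\item $\cd(\fn_6,\ J_3(0))$,
\item $\cd(\R^{3,3},\ \diag(a_1,a_2,a_3,a_4))$, $\sum a_i=0$, up to permutations and a common nonzero factor,
\item $\cd(\R^{3,3},\ \Gamma(a)\oplus\diag(b-a,-b-a))$, $a,b\geq0$,
\item $\cd(\R^{3,3},\ J_2(a)\oplus\diag(b-a,-b-a))$, $a,b\geq0$, up to a common positive factor,
\item $\cd(\R^{3,3},\ J_3(a)\oplus(-3a))$, $a\in\{0,1\}$,
\item $\cd(\R^{3,3},\ (J_2(a)\oplus J_2(-a))^\pm)$, $a\in\{0,1\}$,
\item $\cd(\R^{3,3},\ (J_2(a)\oplus\Gamma(-a))^\pm)$, $a\geq0$,
\item $\cd(\R^{3,3},\ J_4(0)^\pm)$.
\end{enumerate}
\end{theorem}

Call a skew operator {\it balanced} if, for every $\omega>0$, the real generalized eigenspace belonging to the pair $\pm i\omega$ is neutral (or zero).

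\begin{theorem}\label{t10}
A metric Lie algebra of signature $(5,5)$ is a Drinfeld double if and only if it is isomorphic to one of the following.
\begin{enumerate}\itemsep0pt
\item[(i)] $S\oplus R$, where $S\neq0$ is a sum of algebras $sl(2,\R)_b$, $sl(2,\C)_\beta$, $sl(3,\R)_b$, $su(2,1)_b$, and $R$ is abelian, or $\cd(\fn_5^\pm,\diag(1,-1))$, or $\cd(V,A)$ with $V$ abelian and $A\neq0$ balanced.
\item[(ii)] $T\oplus\R^4$, $T\oplus\fd_4$ or $T\oplus sl(2,\R)_b\oplus\R$, where $T=T_c(sl(2,\R))$ or $T=T_0(su(2))$.
\item[(iii)] $T_c(\fs,W)$ with $\fs=sl(2,\R)$, where $W=\R^{2,2}$ is either twice the standard module, or the adjoint module with the form $\pm K$ plus a trivial line.
\item[(iv)] $\cd(\R^{3,3};A_1,A_2,w)$, where $A_1w=A_2w=0$, no nontrivial combination of $A_1,A_2$ is nilpotent, and $A_1,A_2$ have a common eigenvector in $\R^4$.
\item[(v)] The two algebras $\cd(\fn_6;A_1,A_2,0)$ in which $A_1,A_2$ span a Cartan subalgebra of $sl(3,\R)$.
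\item[(vi)] $\cd(\R^{4,4},A)$, where $A$ is balanced and not nilpotent.
\item[(vii)] The algebras $\cd(V,A)$ listed in the Appendix.
\item[(viii)] A nilpotent algebra that has the form $\cd(\R^{4,4},A)$ or has a 3--dimensional isotropic subspace in its centre.
\end{enumerate}
The only identifications in (i)--(vii) are permutations of simple summands, $\beta\mapsto\bar\beta$, the replacement of $A$ by a nonzero multiple of an orthogonal conjugate in (i) and (vi), and the action of $O(3,3)$ and of changes of the basis $t_1,t_2$ in (iv).
\end{theorem}

Normal forms for orthogonal conjugacy are classical \cite{BC}, and the data in (iv) are made explicit in Section \ref{r2}. The nilpotent metric Lie algebras of dimension at most 10 were listed by Kath \cite{Ka}. We do not reproduce that list; item (viii) decides which of its members are doubles.

\begin{theorem}\label{tm}
The Lagrangian subalgebras of the doubles of Theorem \ref{t8} are exactly the following subspaces, so that their transversal pairs are all the Manin triples of dimension $4+4$. Here $\ell$ is a null line in the summand $\R^2$.
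\begin{enumerate}
\item[(a)] Classes 1--6, $\cd=S\oplus R$. The sums $\fn+L_0$, where $\fh+\fn\subset S$ is a Borel subalgebra defined over $\R$ and $L_0$ is a Lagrangian of $\fh\oplus R$, which must meet $[R,R]$ in classes 5 and 6. Also the sums $\fs+\ell$, where $\fs$ is a real form of $sl(2,\C)$ in class 2 with ${\rm Re}\,\beta=0$, or the graph of an automorphism of $sl(2,\R)$ in class 3 with $c=-b$.
\item[(b)] Classes 7, 8. The Lagrangians containing a plane of $\fs^*$. For $c=0$, the sums of a Levi factor and $\ell$. In class 7, the Lagrangians $L$ containing the annihilator $\fb^0\subset\fs^*$ of a Borel subalgebra, such that $L/\fb^0$ meets the commutant of $(\fb^0)^\perp/\fb^0$.
\item[(c)] Classes 9, 10, written as $\cd(\R^{2,2};A_1,A_2,0)$. The Lagrangians containing $Z_0$. The Lagrangians meeting $Z_0$ in a line $\R(qz_1-pz_2)$ whose reduction is invariant under $pA_1+qA_2$. The images under inner automorphisms of $L_0+P$, where $L_0\subset\spn\{t_1,t_2,z_1,z_2\}$ and $P\subset\R^{2,2}$ are Lagrangian and $P$ is invariant under $A_1,A_2$.
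\item[(d)] Classes 11--15. The $L(P)$ with $P$ meeting $U$. The images under inner automorphisms of $L(P,v)$ with $P=U_0+U_0^0$, plus a null line of $(U+U^*)^\perp\subset V$ in class 11. Here $U_0\neq0$ is an invariant subspace of $U$, $U_0^0\subset U^*$ is its annihilator, and $v\perp U_0$ is required if $\dim U_0=1$.
\item[(e)] Classes 16--22. All $L(P)$, and all $L(P,v)$ for which $P$ is given by an invariant line or hyperplane of $\R^4$.
\end{enumerate}
\end{theorem}

\section{The proof of Theorems \ref{t8} and \ref{t10}}\label{s4}
We first collect the tools and then go through the values of the invariants, treating both dimensions together.

\subsection{Auxiliary statements}
The construction of Manin triples in part (b) of the first lemma is the known double extension of Manin algebras, see \cite[Section 5]{BBM}.

\begin{lemma}\label{l1}
In $\cd(V,A)$ the following holds.

(a) $L(P)$ is a subalgebra if and only if $P$ is. $L(P,v)$ is a subalgebra if and only if $P$ is a subalgebra invariant under $A+\ad v$.

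(b) $L(P)$ and $L(Q)$ are never transversal. $L(P,v)$ and $L(Q)$ are transversal if and only if $P\cap Q=0$. $L(P,v)$ and $L(Q,v')$ are transversal if and only if $P\cap Q$ is a line not orthogonal to $v-v'$.

(c) Suppose that every Lagrangian subalgebra of $V$ meets a central $A$--invariant plane $U$ on which $A$ has no real eigenvalue. Then $\cd(V,A)$ is not a double.
\end{lemma}
\begin{proof}
Part (a) follows by restricting (\ref{e1}). Only the last claim of (b) needs comment. The intersection of $L(P,v)$, $L(Q,v')$ and $z^\perp$ is isomorphic to $P\cap Q\cap(v-v')^\perp$. A common vector outside $z^\perp$ exists exactly when $v-v'\in P+Q=(P\cap Q)^\perp$.

In (c), one member of a Manin triple is some $L(P,v)$. The space $P\cap U$ is $A$--invariant, so $P\supset U$. Thus $P$ meets every Lagrangian subalgebra $Q$, and the other member must be $L(Q,v')$. But then $P\cap Q\supset U$, contrary to (b).
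\end{proof}

\begin{lemma}\label{l2}
Let $X$ be a derivation of $\cd$, and let $\cd_0$ be the sum of its generalized eigenspaces with real part zero. If $\cd_0$ is a double, so is $\cd$.
\end{lemma}
\begin{proof}
The sums $\cd_\pm$ of the generalized eigenspaces with positive and with negative real part are isotropic subalgebras, orthogonal to $\cd_0$ and normalized by it. Add them to the two members of a Manin triple of $\cd_0$.
\end{proof}

We shall also use the following fact.
\begin{itemize}
\item[$(*)$] A Lie algebra of nilpotent skew operators on an indefinite real or Hermitian space annihilates a nonzero null vector.
\end{itemize}
This is clear for the zero algebra. Otherwise Engel's theorem gives an annihilated vector in the sum of the images, and this sum is orthogonal to the common kernel.

The complex version of part (b) of the next lemma is in \cite{DPU}.

\begin{lemma}\label{l3}
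Let $V$ be abelian.

(a) If $V$ is neutral, the following are equivalent: $\cd(V,A)$ is a double; $A$ preserves a Lagrangian; $A$ is balanced.

(b) $\cd(V,A)\cong\cd(V,A')$ if and only if $A$ and $A'$ are equivalent.
\end{lemma}
\begin{proof}
(a) The first two conditions are equivalent by Lemma \ref{l1}. The space $V$ is the orthogonal sum of the generalized eigenspaces for the pairs $\pm i\omega$, for $0$, and for all remaining eigenvalues together. An invariant Lagrangian is a sum of Lagrangians of these pieces, so $A$ is balanced.

Conversely, let $A$ be balanced. In the last piece take the eigenvalues with positive real part. All other pieces are then neutral. On the piece for $\pm i\omega$ the semisimple part of $A$ defines a Hermitian structure preserved by the nilpotent part. Invariant Lagrangians in these pieces and in the piece for $0$ are obtained from $(*)$ by induction on the dimension.

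(b) If $A$ has rank at least 4, then $z$ is the only linear factor of $F$ up to scale. If $A$ is not nilpotent, $z^\perp$ is the nilradical. In both cases $\R z$ is determined by $\cd$. Otherwise $A=0$ or $A=uw$ with $u\perp u,w$. The sign ($+$, $0$ or $-$) of $\ip{w,w}$ can be read off from the form on $[\cd,\cd]=\spn\{z,u,w\}$. By Witt's theorem it determines $A$ up to conjugacy.
\end{proof}

\begin{lemma}\label{l4}
(a) A nilpotent metric Lie algebra of dimension at most 6 is abelian, or $\fn_6$, or $\fn_5^\pm$ plus an abelian summand of dimension at most 1.

(b) Let $V=\fn_6\oplus E$ or $V=\fn_5^\pm\oplus E$ with $E$ abelian. A Lagrangian of $V$ is a subalgebra if and only if it meets $U$. Modulo inner derivations, each derivation is uniquely
\begin{equation}\label{e3} B+C+\varphi,\qquad B\in sl(U),\quad C\in so(E),\quad \varphi\in U\otimes E. \end{equation}
Equivalence is generated by nonzero factors, by adding $[B+C,U\otimes E]$ to $\varphi$, by $O(E)$, and by the $g\in GL(U)$ with $\det g=1$ for $\fn_6$ and $\det g=\pm1$ for $\fn_5^\pm$.
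\end{lemma}
\begin{proof}
(a) A non--abelian nilpotent algebra has a central vector in its commutant, and this vector is null. So the algebra is $\cd(V,A)$ with $V$ and $A$ nilpotent. There are no nonzero nilpotent skew operators in dimension $\leq2$, so by induction the algebras of dimension $\leq4$ are abelian. In dimensions 5 and 6 it follows that $V$ is abelian and $A$ has rank 2. Hence $F=zuw$ with $z,u\perp z,u,w$.

(b) The decomposable form $F$ vanishes on $L=L^\perp$ if and only if $L$ meets the span of its three factors. The null vectors of this span form $U$. The automorphisms are the isometries that preserve this span and have determinant 1 on it. They lie in the stabilizer of $U$, whose Lie algebra is $gl(U)+so(U^\perp/U)+U\wedge U^\perp$. The inner derivations form $\Lambda^2U$, respectively $\Lambda^2U+U\wedge w$. This gives (\ref{e3}) and the stated groups. Conjugation by $\exp\psi$, $\psi\in U\otimes E$, changes (\ref{e3}) by $[\psi,B+C]$ modulo $\Lambda^2U$.
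\end{proof}

The next argument is familiar from the reductive case, cf.\ \cite{De}.

\begin{lemma}\label{l5}
Let $S$ be semisimple. Every solvable Lagrangian subalgebra $L$ of $S\oplus R$ is $\fn+L_0$, where $\fh+\fn$ is a Borel subalgebra of $S$ defined over $\R$ and $L_0$ is a Lagrangian subalgebra of $\fh\oplus R$. Here $\fn$ is the set of nilpotent elements in the projection of $L$ to $S$.
\end{lemma}
\begin{proof}
The projection $\fp$ is solvable, and its orthogonal complement in $S$ is $L\cap S$. Choose a Borel subalgebra $\fb\supset\fp_\C$ of $S_\C$. Then $[\fb,\fb]=\fb^\perp\subset(L\cap S)_\C\subset\fp_\C\subset\fb$. So $[\fb,\fb]$ is the set of nilpotent elements of $\fp_\C$, and both it and $\fb$ are defined over $\R$. Now $\fn\subset L\subset\fn^\perp=\fn+\fh+R$.
\end{proof}

\begin{lemma}\label{l6}
Let $L_1,L_2$ be a Manin triple in $\cd(V;A_1,A_2,w)$, with $V$ abelian, and let $P_1,P_2$ be the reductions. If some $L_i$ maps onto $\cd/Z_0^\perp$, then $P_i$ is invariant under $A_1$ and $A_2$. Otherwise $P_1,P_2$ are transversal and, after a change of the basis $t_1,t_2$, we have $A_iP_i\subset P_i$.
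\end{lemma}
\begin{proof}
An element of $L_i$ congruent to $pt_1+qt_2$ modulo $Z_0^\perp$ acts on $V$ as $pA_1+qA_2$ and preserves $P_i$. In the second case the images of $L_1,L_2$ are complementary lines. Counting dimensions, the spaces $L_i\cap Z_0^\perp$ then span $Z_0^\perp$, so $P_1+P_2=V$.
\end{proof}

Finally, let $\cd$ be solvable, of any signature, with nilradical $N$. Since $N$ contains the commutant and the centre, $N^\perp$ is central and isotropic of dimension $r$. Let $\cd=\fh+W$ be the Fitting decomposition for a Cartan subalgebra $\fh$. It is orthogonal and $N^\perp\subset\fh$, so $\dim\fh\geq2r$. The roots occur in pairs $\pm\lambda$ of equal multiplicity and span a space of dimension $r$. Therefore
\begin{equation}\label{e4} \dim\fh\geq2r,\qquad \dim W\geq2r,\qquad \dim W\ \text{is even}. \end{equation}
In particular $r\leq2$ up to dimension 10, and $r\leq1$ up to dimension 7.

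From now on $\cd$ has signature $(n,n)$ with $n=4$ or $5$.

\subsection{Non--solvable algebras}
A simple ideal is nondegenerate. So there is a canonical decomposition $\cd=S\oplus\cd'$, where $\cd'$ has no simple ideals.

Suppose that $\cd'$ has radical $R$ and Levi factor $\fs\neq0$ (cf.\ \cite{BE}). The ideal $R^\perp\cong(\cd'/R)^*$ is a sum of minimal ideals. Any of them not contained in $R$ would be simple, so $R^\perp\subset R$. Hence $2\dim\fs\leq10$ and $\dim\fs=3$. The subalgebra $\fs+R^\perp$ is $T_c(\fs)$, where $c$ is an invariant because Levi factors are conjugate. Its orthogonal complement $W\cong R/R^\perp$ is a solvable metric Lie algebra of dimension $\leq4$, on which $\fs$ acts by derivations.

If this action is trivial, then $\cd'=T_c(\fs)\oplus W$, since $[R,R^\perp]=0$. If it is not, $W$ is abelian. Indeed, a non--abelian $W$ is a double extension of a plane, and its derivations preserve $\R z$ and so form a solvable algebra. Moreover $\dim\cd'\geq9$ in this case. Thus $S=0$, $W=\R^{2,2}$, $\fs=sl(2,\R)$ and $\cd=T_c(\fs,W)$. The three modules in Theorem \ref{t10}(iii) are all the nontrivial orthogonal modules of this signature.

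\subsubsection{The simple ideals}
The signature excludes $su(3)$ and the real forms of $so(5,\C)$. Suppose that $\cd=\mathfrak k\oplus\cd''$ with $\mathfrak k=su(2)$, say positive definite. Then $\cd''$ has signature $(n-3,n)$. By the above it is a sum of a solvable algebra and of 3--dimensional simple ideals, at most one of which is compact.

A Lagrangian subalgebra $L$ projects onto $\mathfrak k$, because a vector of $\mathfrak k$ orthogonal to the projection lies in $L$. By Levi's theorem $L$ contains the graph of a homomorphism $\mathfrak k\to\cd''$. It is injective by isotropy, so it is an isomorphism onto the compact ideal of $\cd''$. Two such isomorphisms differ by a rotation of $\R^3$ and agree on its axis. So $\cd$ is not a double.

The possible simple ideals of a double are thus $sl(2,\R)$, $sl(2,\C)$, $sl(3,\R)$ and $su(2,1)$. Their invariant forms are those of Section \ref{s2}, and automorphisms preserve $b$ and $\{\beta,\bar\beta\}$. Each of them contains an element with real ad--eigenvalues and abelian centralizer. We call it a {\it grading element}.

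\subsubsection{Case $\cd'$ non--solvable}
Let $\fs=su(2)$. Its proper subalgebras have dimension $\leq1$, so one member of a Manin triple projects onto $\fs$. This member contains a copy of $su(2)$, which must be a Levi factor of $T_c(\fs)$. Hence $c=0$. This leaves classes 7, 8 and items (ii), (iii).

All of them are doubles. This is clear for $T_0(su(2))$, $\fd_4$ and neutral abelian algebras. For $T_c(sl(2,\R))$, $T_c(sl(2,\R),W)$ and $sl(2,\R)_b\oplus\R$, apply Lemma \ref{l2} to a grading element; the resulting $\cd_0$ is abelian and neutral.

\subsubsection{Case $\cd'=R$ solvable}
Here $\dim R\leq7$. By (\ref{e4}) and Lemma \ref{l4}, $R$ is abelian or equals $\cd(V,A)$ with $V$ abelian or $V=\fn_5^\pm$. In the last case $A=B\in sl(2,\R)$. If $B$ is nilpotent, a vector of $U$ divides $F_R$ and we may take $V$ abelian instead. Otherwise $B$ is equivalent to $\diag(1,-1)$ or $\Gamma(0)$.

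Lemma \ref{l2}, applied to a grading element of $S$, allows us to replace $S$ by an abelian algebra. So $\cd$ is a double if $R$ is abelian, or if $V$ is abelian and $A$ is balanced (Lemma \ref{l3}). It is also a double for $B=\diag(1,-1)$, by a second application of Lemma \ref{l2}, to $\ad t$.

It remains to exclude unbalanced $A$ and $B=\Gamma(0)$. In these cases either $\dim R\geq5$, or $R$ has signature $(1,3)$ or $(3,1)$. So $S$ is $sl(2,\R)_b$, or $sl(2,\R)_b\oplus sl(2,\R)_c$ with $bc>0$. It has no isotropic simple subalgebra. Write $\cd=\cd(S\oplus V,A)$. Every Lagrangian subalgebra $P$ of $S\oplus V$ is solvable, so $P=\fn+P_0$ as in Lemma \ref{l5}.

For $B=\Gamma(0)$ the space $P_0$ meets $U$ by Lemma \ref{l4}, and Lemma \ref{l1}(c) applies. For $V$ abelian, a Manin triple gives a $P$ invariant under $A+\ad v$ with $v\in S$. Then $v$ normalizes $\fn$, so it lies in a Borel subalgebra of $S$ and $\ad v$ has real eigenvalues. Since $A+\ad v$ preserves a Lagrangian, it is balanced, and hence so is $A$.

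This proves (i). For $n=4$, a non--abelian $R$ is $\cd(V,A)$ with $V$ Lorentzian of dimension 3. A balanced $A\neq0$ is then hyperbolic or nilpotent, which gives classes 5 and 6. Abelian $R$ gives classes 1--4, because $sl(3,\R)$ is not neutral.

\subsection{Solvable algebras with $r=2$}\label{r2}
Let $z_1,z_2$ span $Z_0=N^\perp$, and choose dual vectors $t_1,t_2$ spanning an isotropic plane in $\fh$. By (\ref{e4}), $\dim W$ is 4 or 6.

If $\dim W=4$, the roots are $\pm\lambda,\pm\mu$ with $\lambda,\mu$ independent. No three of them add up to zero, and $\fh$ acts semisimply on $W$. So $F=z_1A_1+z_2A_2+F_\fh$. By Lemma \ref{l4}(a), either $\fh$ is abelian or its isotropic central plane $Z_0$ lies in $U$. In both cases $F_\fh=z_1z_2w$ with $w\in\fh$ orthogonal to the $t_i,z_i$.

If $\dim W=6$, then $\fh$ is abelian and $F=z_1A_1+z_2A_2+F_W$. The nilpotent algebra $W\cong N/N^\perp$ has an invertible derivation, so by Lemma \ref{l4} it is abelian or $\fn_6$. For $\fn_6$, the three weights on $U$ add up to zero and span a plane. Thus all six roots are distinct, $U^*$ can be chosen invariant, and we obtain (v). There we take for $u_1$ a common real eigenvector. Then
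\[ \spn\{t_1,t_2,u_1,u_2^*,u_3^*\},\qquad \spn\{z_1,z_2,u_1^*,u_2,u_3\} \]
is a Manin triple.

In all other cases $\cd=\cd(\R^{n-2,n-2};A_1,A_2,w)$, where $A_iw=0$ and $\fa=\spn\{A_1,A_2\}$ is a plane without nonzero nilpotent elements. Conversely, all such data give $r=2$. The $A_i$ describe the action of $\cd/N$ on $N/N^\perp$, and $w$ is the class of $[t_1,t_2]$, independently of the choice of the lifts $t_i\in\fh$. Since Cartan subalgebras of a solvable algebra are conjugate, these data are complete invariants, up to isometries and changes of the basis $t_1,t_2$.

\subsubsection{Case $n=4$}
Now $\fa$ is a Cartan subalgebra of $so(2,2)=sl(2,\R)\oplus sl(2,\R)$. Up to $O(2,2)$ it is split, mixed or compact. The first two give $\fd_4\oplus\fd_4$ and $\fd_4^\C$.

In the compact case $\fa$ rotates a positive and a negative plane with speeds $p$ and $q$. The Lagrangians are the graphs of the elements of $O(2)$. The graph of a rotation is invariant only for $p=q$, and that of a reflection only for $p=-q$. So no Lagrangian is $\fa$--invariant. In the second alternative of Lemma \ref{l6} we would have one rotation and one reflection, but these agree on a line. Hence this algebra is not a double.

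\subsubsection{Case $n=5$}
Suppose that $\cd$ is a double. In the first alternative of Lemma \ref{l6}, $\fa$ preserves a line or a hyperplane of $\R^4$, so it has a real weight. In the second, after renumbering, there are a real eigenvector $s$ of $A_1$ and a real eigencovector $\sigma$ of $A_2$ with $\sigma(s)\neq0$. Both have a nonzero component for one and the same weight $\lambda$ of $\fa$ on $\C^4$. Then $\lambda(A_1)$ and $\lambda(A_2)$ are real. In either case $\fa$ has a common real eigenvector.

Conversely, let $s$ be such a vector and $P=s\wedge\R^4$. If $w=0$, take any Lagrangian $Q$ transversal to $P$ and the pair $\spn\{t_1,t_2\}+P$, $Z_0+Q$. If $w\neq0$, then $\dim W=4$ and $\fa$ acts semisimply. So $P$ has an invariant Lagrangian complement $Q$, and we take $\spn\{t_1,z_2\}+P$, $\spn\{t_2,z_1\}+Q$. This proves (iv).

To describe the data, note that $\fa$ has at least three distinct weights on $\C^4$, one of them real. So in a suitable basis of $\R^4$ it consists of traceless matrices $X\oplus Y$, where the blocks $X$ are all diagonal or all of the form $\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$, and the blocks $Y$ are all diagonal or all of the form $\left(\begin{smallmatrix}p&-q\\q&p\end{smallmatrix}\right)$. A vector $w\neq0$ occurs only for the split and the mixed Cartan subalgebra of $so(2,2)\subset so(3,3)$. It then lies in $\R^{1,1}$, and for fixed $A_1,A_2$ its only invariant is $\ip{w,w}$.

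\subsection{Solvable algebras with $r\leq1$ in dimension 8}\label{d8}
Write $\cd=\cd(V,A)$ with $V$ nilpotent. For $r=1$ we have $\R z=N^\perp$, so the isomorphism classes correspond exactly to the algebras $V$ together with the equivalence classes of their non--nilpotent derivations. By Lemma \ref{l4} there are three cases.

\subsubsection{Case $V=\R^{3,3}$}
By Lemma \ref{l3}, $\cd$ is a double if and only if $A\in sl(4,\R)$ has a real eigenvalue, and isomorphism is the same as equivalence also for nilpotent $A$. The group $O(3,3)$ is generated by the image of $SL(4,\R)$, by $-1$, and by the Hodge star, which acts as $A\mapsto-A^T$. So equivalence is generated by scaling, transposition and conjugation with positive determinant.

There are seven real Jordan types with a real eigenvalue, and scaling brings them to the forms in classes 16--22. In classes 16--19 there is a block of odd size. The centralizer then contains a matrix of negative determinant, and equivalence is similarity up to scale.

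In classes 20--22 the determinant of an invertible commuting matrix is a product of squares and of squared moduli. So each similarity class splits into two, represented by $A^+$ and $A^-$. These are not equivalent. Transposition is realized by reversing the basis in each block, which is an even permutation. After scaling by $c$, the normal form is restored by $\diag(1,c,\dots,c^{k-1})$ on each $J_k$, by $\diag(1,{\rm sgn}\,c)$ on $\Gamma$, and possibly by an exchange of two $2\times2$ blocks. The total determinant is always positive.

\subsubsection{Case $V=\fn_6$}
Here $A=B\in sl(3,\R)$, up to similarity and scale. Let $u_1$ be a real eigenvector. Then $P=\spn\{u_1,u_2^*,u_3^*\}$ and $Q=\spn\{u_1^*,u_2,u_3\}$ are subalgebras and $P$ is invariant. So $\cd$ is always a double by Lemma \ref{l1}.

Non--nilpotent $B$ give classes 12--14. If $B^2=0$, a vector of $U$ divides $F$ and we are in the previous case. For $B=J_3(0)$ we get class 15, with
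\begin{equation}\label{e5} F=zu_2^*u_1+zu_3^*u_2+u_1u_2u_3. \end{equation}
Its commutant has dimension 6, while in classes 16--22 this dimension is odd or zero.

\subsubsection{Case $V=\fn_5^\pm\oplus\R g$}
Normalize $\ip{g,g}=-\ip{w,w}$. We have $A=B+ug$ with $u\in U$. If $B$ is not nilpotent, it is invertible and $u$ can be removed. Then $B=\Gamma(0)$ is excluded by Lemma \ref{l1}(c), while $B=\diag(1,-1)$ gives a double by Lemma \ref{l2}. This is class 11.

If $B=0$, a vector of $U$ divides $F$. If $B=J_2(0)$, we may assume $u=qu_2$. For $q=0$ the vector $u_1$ divides $F$. For $q\neq0$ put $z'=z-u_1/q$. Then
\[ F=u_1u_2(w+g)+z'(u_2^*u_1+qu_2g), \]
and $w+g$ is null. So the null central vector $z'$ exhibits $\cd$ as a double extension of $\fn_6$, and no new algebra appears.

This completes the proof of Theorem \ref{t8}. Together with Lemmas \ref{l3} and \ref{l4}, it also shows that {\it every neutral nilpotent metric Lie algebra of dimension at most 8 is a double}.

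\subsection{Solvable algebras with $r=1$ in dimension 10}
We need the equivalence classes of non--nilpotent derivations $A$ of the nilpotent algebras $V$ found in Section \ref{d8}. These algebras are $\R^{4,4}$, $\fn_6\oplus\R^2$, $\fn_5^\pm\oplus\R^3$, class 19 with $a=0$, class 22 and class 15. The first one gives (vi) by Lemma \ref{l3}.

If all eigenvalues of $A$ are real, then $\cd(V,A)$ is a double by Lemma \ref{l2}. Indeed, the generalized kernel of $\ad t$ is neutral, nilpotent and of dimension at most 8. Below we use the notation of the Appendix.

\subsubsection{Case $V=\fn_6\oplus\R^2$}
By Lemma \ref{l4}, $A=B+cH+u'e+uf$, where $u'$ matters modulo $(B+c)U$ and $u$ modulo $(B-c)U$.

If $c\neq0$, normalize $c=1$. The only remaining factor is $-1$, combined with $e\leftrightarrow f$. It changes the sign of $B$ and exchanges the roles of $u$ and $u'$. If both classes vanish we get entry A1. If exactly one is nonzero, we may take it to be that of $u$. The cokernel of $B-1$ is a line unless $B$ is similar to $\diag(1,1,-2)$. In both cases the centralizer of $B+H$ is transitive on its nonzero vectors, which gives A2. If both classes are nonzero, then $B=\diag(1,-1,0)$, and diagonal matrices give A3.

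If $c=0$, then $B$ is not nilpotent. Either $\varphi$ can be removed (A4), or $B=0\oplus B'$ with $B'$ invertible and $\varphi=u_1v$. Here $v\neq0$ matters up to scale and $O(1,1)$, which gives A5.

All these algebras are doubles. It suffices to consider $B$ with non--real eigenvalues. Then we may assume $\varphi\in u_1\otimes E$, where $u_1$ is the real eigenvector. Lemma \ref{l1} applies with $P=\spn\{u_1,u_2^*,u_3^*,e\}$ and $Q=\spn\{u_1^*,u_2,u_3,f\}$.

\subsubsection{Case $V=\fn_5^\pm\oplus\R^3$}
If $B$ has non--real eigenvalues, Lemma \ref{l1}(c) excludes $\cd$. If only $C$ has, they are simple eigenvalues of every $A+\ad v$ and their plane is definite. Then no $A+\ad v$ preserves a Lagrangian, and $\cd$ is again excluded. So each of $B,C$ is zero, nilpotent or hyperbolic, at least one is hyperbolic, and $\cd$ is a double.

If $C$ is not hyperbolic, then $B=\diag(1,-1)$, $C\in\{0,eg\}$, and $\varphi$ can be removed (B1). Otherwise normalize $C=H$. The operator $B+H$ is invertible on $U\otimes E$ except in three cases.
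\begin{itemize}
\item $B=\diag(1,-1)$, $\varphi=pu_1f+qu_2e$. The remaining equivalences are generated by $(p,q)\mapsto(kp,\pm q/k)$, $k\neq0$, and $p\leftrightarrow q$.
\item $B=0$, $\varphi=ug$. All $u\neq0$ are equivalent.
\item $B=J_2(0)$, $\varphi=qu_2g$. The matrices of determinant $\pm1$ conjugating $B$ to $\pm B$ are triangular with diagonal entries $\pm1$. So $q$ is determined exactly up to sign.
\end{itemize}
This gives B2--B4.

\subsubsection{Case $V$ of class 19 or 22}
Write $V=\cd(\R^{3,3},A_0)$ with central vector $y$. Since $A_0$ has rank 4 on $\R^{3,3}$, automorphisms preserve $\R y$. A derivation therefore consists of a scaling of $y$ with weight $\alpha$, a matrix $X$ with $[X,A_0]=-\alpha A_0$, and a term $yv$. The inner derivations are spanned by $A_0$ and the $yv$ with $v\in\im A_0$.

For $A_0=J_4(0)$ take $\alpha=1$ and $X=\frac12\diag(-3,-1,1,3)$, and call this derivation $\delta$. The remaining outer derivations are spanned by the matrices $A_0^2,A_0^3$ and two terms $yv$. They span a nilpotent ideal on which $\delta$ has weights $-2,-3,1,3$. No weight is zero, so every non--nilpotent derivation is equivalent to $\delta$. The same holds for $J_4(0)^-$.

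For $A_0=J_3(0)\oplus0$ the Jordan blocks on $\R^{3,3}$ have sizes $(3,3)$, and we may write $A_0=x_1e+x_2f$. Its centralizer in $sl(4,\R)$ has dimension 5. So the outer derivations are spanned by the diagonal derivations $\delta(\alpha,\lambda)$ of the Appendix and by a nilpotent ideal with the following basis and weights:
\[
\begin{array}{ccccc}
yx_1^*&yx_2^*&x_1x_2&x_1f&x_2e\\
2\alpha+\lambda&2\alpha-\lambda&-2\alpha&-\alpha-2\lambda&-\alpha+2\lambda .
\end{array}
\]
Conjugation by this ideal removes all terms of nonzero weight. What remains is the Jordan decomposition $\delta(\alpha,\lambda)+\nu$ of the outer derivation.

The pair $(\alpha,\pm\lambda)$ consists of the eigenvalues on $\R y$ and on $\im A_0/\ker A_0$, so it is invariant up to scale. Using $e\leftrightarrow f$, $x_1\leftrightarrow x_2$, we make $\alpha,\lambda\geq0$. Then $\nu\neq0$ is possible only for $\alpha:\lambda=1:2$, $2:1$ or $0:1$. The automorphisms $y\mapsto ky$, $e\mapsto me$, $x_1\mapsto x_1/(km)$, $x_2\mapsto mx_2/k$ multiply $yx_2^*$, $x_2e$, $x_1x_2$ by $k^2/m$, $m^2/k$, $k^{-2}$. This gives C1 and C2.

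The sign in C2 cannot be removed. Let an automorphism act by $k$ on $y$ and by $o\in O(1,1)$ on $\im A_0/\ker A_0$. It multiplies $\lambda$ by $\det o$. Since $A_0$ maps this quotient isomorphically onto $\ker A_0=\spn\{x_1,x_2\}$, it multiplies $x_1x_2$ by $k^{-2}\det o$. So the sign of the ratio of the two coefficients is invariant.

\subsubsection{Case $V$ of class 15}
Use (\ref{e5}) with $z$ renamed $y$. The centre is $Z=\spn\{y,u_1\}$ and the second centre is $Z_2=Z+\R u_2$. Let a derivation act by $M$ on $Z$, by $\xi$ on $Z_2/Z$, and by $C\in so(1,1)$ on $Z_2^\perp/Z_2$. Invariance of the first term of (\ref{e5}) gives $\tr M=\xi$. Invariance of the other two shows that $M+\xi$ is similar to $-C^T$, so $\tr M=-2\xi$. Thus $\xi=0$, and $C=0$ implies $M=0$.

Let $\delta$ be the diagonal derivation with weights $1,-1,0,1$ on $y,u_1,u_2,u_3$. Every derivation is a multiple of $\delta$ plus a derivation acting trivially on the quotients of the flag $0\subset Z\subset Z_2\subset Z_2^\perp\subset Z^\perp\subset V$. The bivectors of the latter kind that commute with $\delta$ are spanned by $yu_1$, $yu_3^*-u_1u_3$ and $yu_3^*$. The first two are inner, and the third does not annihilate $F$. So every non--nilpotent derivation is equivalent to $\delta$. This proves (vii).

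\subsection{Nilpotent algebras in dimension 10}
The algebras $\cd(\R^{4,4},A)$ with nilpotent $A$ are doubles by Lemma \ref{l3}.

In general, $(*)$ shows that an isotropic central subspace of dimension $\leq3$ lies in a 4--dimensional isotropic ideal $I$. We have $[I,I^\perp]=0$. The action on $I^\perp/I=\R^{1,1}$ is nilpotent, hence zero. So $F(\cd,I^\perp,I^\perp)=0$. Choose a basis $\sigma^i$ of $I$, dual vectors $X_i$ spanning an isotropic space, and a null basis $e,f$ of the remaining plane with $\ip{e,f}=1$. Then
\begin{equation}\label{e6}
F=\sum X_i\beta^i+e\alpha_1+f\alpha_2+\gamma,\qquad \beta^i,\alpha_j\in\Lambda^2I,\quad\gamma\in\Lambda^3I.
\end{equation}
Regard $I$ as the dual of the nilpotent algebra $\fl=\cd/I^\perp$, identified as a space with $\spn\{X_i\}$. In terms of the Chevalley--Eilenberg differential, $\beta^i=-d\sigma^i$. The forms $\alpha_1=-df$ and $\alpha_2=-de$ are closed on $\cd$, hence on $\fl$.

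\subsubsection{Case of a 3--dimensional isotropic central subspace}
Choose $I$ containing this subspace. Then $\mathcal B=\spn\{\beta^i\}$ has dimension $\leq1$. Equip $\Lambda^2I$ with the wedge pairing, of signature $(3,3)$. Since $d$ vanishes on $\Lambda^3\fl^*$, exact 2--forms are orthogonal to closed ones. So $\mathcal B$ is isotropic, $\alpha_j\perp\mathcal B$, and $\mathcal B^\perp/\mathcal B=\R^{k,k}$ with $k\geq2$.

Put $Y_j=\mathcal B^\perp\cap\alpha_j^\perp$. The spaces $Y_j/\mathcal B$ have codimension $\leq1$ in $\R^{k,k}$. So each $Y_j$ contains a hyperbolic plane and is spanned by null vectors. Also $Y_1\not\perp Y_2$, because $2(2k-1)>2k$. Choose null $\theta_j\in Y_j$ with $\theta_1\theta_2\neq0$. These forms are decomposable, and their kernels $\fl_1,\fl_2$ are transversal planes in $\fl$. The forms $\beta^i$, $\alpha_j$ and $\gamma$ vanish on $\fl_j$. Let $\fl_j^0\subset I$ be the annihilator. By (\ref{e6}),
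\[ \fl_1+\fl_1^0+\R f,\qquad \fl_2+\fl_2^0+\R e \]
is a Manin triple.

\subsubsection{The remaining case}
We assume that $\cd$ is a double and show that a null central vector divides $F$.

Let $Z_0$ be the intersection of the centre with the commutant, and $E$ a complement of $Z_0$ in the centre. Then $\cd=\cd_0\oplus E$, where $\cd_0$ is non--abelian with centre $Z_0$. So $\dim Z_0=\dim\cd_0/[\cd_0,\cd_0]\geq2$. As there is no isotropic central subspace of dimension 3, we have $\dim Z_0=2$ and $E$ is definite or zero.

Take $I\supset Z_0$. The closed 1--forms on $\fl$ are the central vectors in $I$, that is, the elements of $Z_0$. So $\fl$ is the filiform algebra: in a suitable basis $Z_0=\spn\{\sigma^1,\sigma^2\}$, $d\sigma^3=\sigma^1\sigma^2$ and $d\sigma^4=\sigma^1\sigma^3$. Its closed 2--forms have no term $\sigma^3\sigma^4$. Hence every monomial of (\ref{e6}) contains $\sigma^1$ or $\sigma^2$, and
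\[ \cd=\cd(\R^{3,3};A_1,A_2,w) \]
with commuting nilpotent $A_1,A_2$.

We may take $t_1,t_2\in\cd_0$, and then they generate $\cd_0$. So $\R^{3,3}=M\oplus E$, where $M=[\cd,\cd]/Z_0$ is generated by $w$ under $A_1,A_2$. If $\dim E=3$, then $M$ is definite of dimension 3 and $A_i=0$, which is impossible. So $\dim M\geq4$ and $\dim[\cd,\cd]\geq6$. A subalgebra that maps onto $\cd/Z_0^\perp$ projects onto $\cd_0$ and contains $[\cd,\cd]$, so it is not Lagrangian. Thus the second alternative of Lemma \ref{l6} holds. After a change of the basis $t_1,t_2$ it says that
\begin{equation}\label{e7} \ker A_1\not\subset\im A_2\quad\text{in }\R^4. \end{equation}
Recall that nilpotent matrices with Jordan blocks $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$ act on $\Lambda^2\R^4$ with blocks $(2,2,1,1)$, $(3,1,1,1)$, $(3,3)$, $(5,1)$ respectively.

Suppose that $\dim M=4$. Then $M$ is Lorentzian, and by $(*)$ we have $A_i=xw_i$ with a common null vector $x$ and $w_i\perp x$. Both $A_i$ are nonzero, because $w$ generates $M$. So the $w_i$ are not null, and the square of $A_i$ on $\Lambda^2\R^4$ has image $\R x$. Both matrices therefore have type $(2,2)$, with kernel and image equal to the plane represented by $x$. This contradicts (\ref{e7}).

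Hence $\dim M\geq5$. Suppose that no combination of $A_1,A_2$ has type $(4)$. Then all combinations have cube zero on $M$, and by polarization all cubic monomials in $A_1,A_2$ vanish there. The quadratic monomials map $w$ into the common kernel in $M$. This kernel is the orthogonal complement of $A_1M+A_2M$, so it is a line. We get $\dim M\leq1+2+1$, a contradiction.

So some combination $J$ has type $(4)$, and the matrices $A_1,A_2$ are polynomials in $J$. Let $k_1,k_2$ be their orders, with order 4 for the zero matrix. One of the orders is 1. We have $\ker A_1=\im J^{4-k_1}$ and $\im A_2=\im J^{k_2}$, so (\ref{e7}) means $k_1+k_2>4$. Thus one of the $A_i$ is zero, and $z_1$ or $z_2$ divides (\ref{e2}). This proves (viii) and Theorem \ref{t10}.

\smallskip\noindent{\bf Q.E.D.}

\section{The proof of Theorem \ref{tm}}\label{s5}
Let $L$ be a Lagrangian subalgebra. As in Lemma \ref{l4}, a nonzero decomposable structure form vanishes on a Lagrangian if and only if the Lagrangian meets the commutant.

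(a) Solvable $L$ are described by Lemma \ref{l5}, and every sum $\fn+L_0$ of that lemma is a subalgebra. The 3--form of $\fh\oplus R$ is zero in classes 1--4 and decomposable in classes 5 and 6. A non--solvable $L$ contains an isotropic 3--dimensional simple subalgebra $\fs\subset S$. The Killing form of $S$ does not vanish on $\fs$, so we are in class 2 or 3. There $\fs$ is a real form or a graph, and it is isotropic exactly when ${\rm Re}\,\beta=0$, respectively $b+c=0$. Then $L\subset\fs^\perp=\fs+\R^2$.

(b) Let $\fp$ be the projection of $L$ to $\fs$. Its annihilator is $L\cap\fs^*$. A Lagrangian with $\dim\fp\leq1$ lies in $\fp+\fs^*+\R^2$, on which $F$ vanishes. If $\dim\fp=2$, then $\fp=\fb$ is a Borel subalgebra and $\fb^0\subset L\subset(\fb^0)^\perp$. The quotient $(\fb^0)^\perp/\fb^0$ is the sum of $\R^2$ and a non--abelian 4--dimensional metric Lie algebra, so its 3--form is decomposable. If $\fp=\fs$, then $L$ contains a Levi factor. Hence $c=0$, and we conclude as in (a).

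(c) If $L$ meets $Z_0$, change the basis so that $z_2\in L$. Then $F|_L=(z_1A_1)|_L$. This vanishes if and only if $z_1\in L$ or the reduction is $A_1$--invariant. Otherwise $L$ maps onto $\cd/N$ and contains an element $x$ on which no root vanishes. The generalized kernel of $\ad x$ is a Cartan subalgebra, and an inner automorphism moves it to $\spn\{t_1,t_2,z_1,z_2\}$. The Fitting decomposition of $L$ under $\ad x$ is then $L_0+P$, as stated. Conversely, $F$ vanishes on all such sums.

(d) The $L(P)$ are given by Lemmas \ref{l1} and \ref{l4}. Consider $L(P,v)$. The space $U_0=P\cap U$ is nonzero, and it is $B$--invariant because $\ad v$ annihilates $U$. For $V=\fn_6$ the inner automorphisms $\exp\Lambda^2U$ move $P$ to $U_0+U_0^0$. In class 11, $B$ is invertible on $U^*$, so an inner automorphism makes $v\perp U$. Then $\ad v$ is a multiple of $u_1u_2$ and preserves $P$. So $P$ is $B$--invariant. It splits along $U+U^*$ and its orthogonal complement, and therefore has the stated form.

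For $P$ of this form $B$ preserves $P$, and the remaining condition is $F_V(v,P,P)=0$. It is automatic for $\dim U_0\geq2$ and means $v\perp U_0$ for $\dim U_0=1$.

(e) This is Lemma \ref{l1}(a) together with the description of the Lagrangians of $\Lambda^2\R^4$.

\smallskip\noindent{\bf Q.E.D.}

\section{Conclusions}
We have extended the classification of real Drinfeld doubles from dimension 6 to dimensions 8 and 10. That dimension 8 again has 22 classes is a coincidence, since the number depends on how the families are grouped.

The class of a given Manin triple can now be found by linear algebra. For example, the semiabelian triple of $\R\ltimes_B\R^3$ has the double $\cd(\R^{3,3},A)$ with $A=(B-\tau)\oplus(\tau)$ and $\tau=\frac12\tr B$. The matrices $B=\diag(1,1,0)$ and $B=\diag(1,-1,0)$ give the same $A$ up to a permutation. This accounts for the isomorphism $(5|1)\cong(6_0|1)$ of \cite{SH}, with $\R^{1,1}$ added. In the same way the signs in classes 20 and 21 with $a=0$ correspond to the pairs $(2|2.i),(2|2.ii)$ and $(7_0|2.i),(7_0|2.ii)$.

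Up to dimension 8 every neutral nilpotent metric Lie algebra is a double. This fails in dimension 10. Take $J=J_4(0)$ and $w=e_3\wedge e_4$ in the standard basis of $\R^4$. The centre of $\cd(\R^{3,3};J,J^2,w)$ is the plane $Z_0$, and no central vector divides $F$. By Theorem \ref{t10}(viii) this algebra has no Manin triple.

Theorem \ref{tm} exhibits every 4--dimensional real Lie bialgebra as a pair of subspaces in its double. We have not reduced these pairs modulo automorphisms, so an irredundant list of the bialgebras is not claimed. That reduction, and the construction of the modular spaces as in \cite{Sn}, remain to be done.

\section*{Appendix: List of the doubles in Theorem \ref{t10}(vii)}
We list the pairs $(V,A)$. The vectors $e,f$ are null with $\ip{e,f}=1$. The operator $H$ satisfies $He=e$, $Hf=-f$ and vanishes on $\{e,f\}^\perp$. Matrices act on $U$.

\medskip\noindent{\bf A.} $V=\fn_6\oplus\spn\{e,f\}$.
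\begin{enumerate}\itemsep0pt
\item[A1.] $B+H$, with $B\in sl(3,\R)$ up to similarity and sign.
\item[A2.] $B+H+uf$, with $B\in sl(3,\R)$ having the eigenvalue 1, up to similarity. The choice of $u\notin(B-1)U$ is immaterial.
\item[A3.] $\diag(1,-1,0)+H+u_1f+u_2e$.
\item[A4.] $B$ as in classes 12--14.
\item[A5.] $(0\oplus B')+u_1v$, with $B'\in\{\diag(1,-1),\Gamma(0)\}$ and $v\in\{e,e+f,e-f\}$.
\end{enumerate}

\noindent{\bf B.} $V=\fn_5^\pm\oplus\spn\{e,f,g\}$, where $g\perp e,f$ and $\ip{g,g}=\mp1$.
\begin{enumerate}\itemsep0pt
\item[B1.] $\diag(1,-1)$ and $\diag(1,-1)+eg$.
\item[B2.] $\diag(b,-b)+H$, $b\geq0$.
\item[B3.] $\diag(1,-1)+H+u_1f+qu_2e$, $q\geq0$.
\item[B4.] $H+u_1g$, and $J_2(0)+H+qu_2g$ with $q\geq0$.
\end{enumerate}

\noindent{\bf C.} $V$ of class 19 with $a=0$. It has dual isotropic bases $y,x_1,x_2,e$ and $y^*,x_1^*,x_2^*,f$, with $F_V=y(x_1e+x_2f)$. The diagonal derivation $\delta(\alpha,\lambda)$ has weights $\alpha,-\alpha-\lambda,-\alpha+\lambda,\lambda$ on $y,x_1,x_2,e$.
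\begin{enumerate}\itemsep0pt
\item[C1.] $\delta(\alpha,1-\alpha)$, $0\leq\alpha\leq1$.
\item[C2.] $\delta(1,2)+yx_2^*$, $\ \delta(2,1)+x_2e$, $\ \delta(0,1)\pm x_1x_2$.
\end{enumerate}

\noindent{\bf D.} $V$ of class 15 or of class 22 (two signs), with its unique equivalence class of non--nilpotent derivations.

\end{document}
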